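\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.0in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{condition}{Visibility condition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Local solution of the inverse source problem]{Exact local solution of the inverse source problem of thermoacoustic tomography with reduced data, and its limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study thermoacoustic tomography with constant speed of sound and detectors on an open surface, without assuming that the source lies in the visible region. In odd dimensions, and for surfaces of any shape, we give an explicit non-iterative procedure that returns the source exactly, with Lipschitz stability, in an explicit region. This region contains all points whose distance from the opening exceeds the diameter of the opening.

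We then show, for convex surfaces in every dimension, that no method can do this in the whole visible region. Lipschitz stability fails, with any finite loss of derivatives, in a full neighborhood of each interior point of the edge of that region. For convex analytic surfaces we prove that visibility is equivalent to local H\"older stability.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the recovery of an acoustic source in a region of interest, from measurements on a surface that does not enclose the source. In thermo- and photoacoustic tomography (TAT/PAT) with unit speed of sound, the pressure solves
\begin{equation}\label{E:wave}
u_{tt}=\Delta u\quad\text{in }\R\times\R^d,\qquad u(0,x)=f(x),\qquad u_t(0,x)=0,
\end{equation}
where $d\ge2$; see \cite{KK}. Let $\Omega$ be a bounded domain with smooth boundary and diameter $D$. The source $f\in C_0^\infty(\Omega)$ is supported in a known compact set $K\subset\overline\Omega$. The choice $K=\overline\Omega$ means that nothing is known about its location. Detectors fill a relatively open set $\Gamma\subset\partial\Omega$, and we call the rest of the boundary, $G=\partial\Omega\setminus\Gamma\neq\emptyset$, the \emph{gap}. The data are
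\begin{equation}\label{E:data}
g(t,z)=u(t,z),\qquad 0\le t\le T,\quad z\in\Gamma,
\end{equation}
where $T>D$ is fixed. Norms of $g$ are always taken over $(0,T)\times\Gamma$.

Most of the literature is devoted to

\begin{problem}
(Global problem with reduced data). Recover $f$ in all of $K$ from $g$.
\end{problem}

Its stability is governed by the following property of a point $x\in\Omega$.

\begin{condition}
No straight line through $x$ misses $\Gamma$.
\end{condition}

Such points form the \emph{visible region} $V$ \cite{XWAK,KK}. For convex $\Omega$ this set is open, by compactness of the set of directions. If $K\subset V$, Problem 1 is Lipschitz stable \cite{SU}. If the interior of $K$ is crossed by rays that avoid the detectors, it is not even H\"older stable \cite{Ng}. In practice the second case is hard to avoid: the gap is where the imaged organ joins the body, and absorbing tissue continues through it. This leads to

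\begin{problem}
(Local problem with reduced data). Recover $f$ near a given point $x$ from $g$, without assuming that $K\subset V$.
\end{problem}

We say that $x$ is \emph{exactly recoverable} if, for some $C$ and $N$,
\begin{equation}\label{E:rec}
|f(x)|\le C\|g\|_{C^N}\qquad\text{for all }f\in C_0^\infty(\Omega)\text{ with }\supp f\subset K .
\end{equation}
By the Hahn--Banach theorem, this means that there is an inversion formula at $x$: the value $f(x)$ is a finite sum of integrals of derivatives of $g$ against measures.

The non-iterative methods known to us assume that the source is visible. Do and Kunyansky \cite{DK} reconstruct $f$ exactly if all of $K$ is far enough from the gap. Eller, Hoskins and Kunyansky \cite{EHK} let $K$ nearly fill the visible region of a convex cap. They solve an exterior Dirichlet problem and take Radon projections of the solution, which gives $f$ up to a smooth error with no norm estimate; see also \cite{EK}. Iterative time reversal is studied in \cite{QSUZ}.

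Less is known about Problem 2. Singularities of $f$ in $V$ are determined by the data regardless of the rest of $f$ \cite{XWAK,SU}. In the simulations of \cite{Ku}, sources outside $V$ barely affect the image inside. In fan-beam X-ray tomography, a region of interest is exactly and stably recoverable as soon as all lines through it cross the source path transversally \cite{NDCK}. Reduced scans for circular means were proposed in \cite{PZA}. It is therefore natural to expect that the exactly recoverable points are the visible ones.

We show that this expectation is false, and determine what visibility does give. There are three results.
\begin{enumerate}
\item In odd dimensions an explicit three-step procedure returns $f(x)$, with no error term, whenever
\begin{equation}\label{E:twopoint}
|x-z|+|y-z'|>|z-z'|\qquad\text{for all }z,z'\in G,\ y\in K
\end{equation}
(Theorem~\ref{T:exact}). Neither convexity of $\Omega$ nor visibility of $K$ is required.
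\item Let $\Omega$ be convex and $x_0\in\Omega\cap\partial V$. If $K$ contains a neighborhood of $x_0$, however small, then no point near $x_0$ is exactly recoverable, on either side of $\partial V$ (Theorem~\ref{T:fail}). So in this situation no linear method can remove the error from the visible part of the image while remaining continuous on smooth data.
\item If $\Omega$ is convex with analytic boundary, the reconstruction is H\"older stable near $x$ if and only if $x\in V$ (Theorem~\ref{T:holder}).
\end{enumerate}

The exterior solve in (1) comes from \cite{EHK}, the use of finite propagation speed to discard missing data from \cite{DK}, and time reversal from \cite{FPR}. The new step is to compute the missing data at late times, which are the only ones that distant points need. H\"older estimates for waves observed in an open subset of space-time follow from Carleman inequalities; see \cite{BOPZ} and the references there. In (3) only the Dirichlet trace is known, and we use analytic microlocal analysis instead.

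The procedure is presented in Section~\ref{S:procedure}. Results (2) and (3) are proved in Sections~\ref{S:fail} and~\ref{S:holder}. The last section treats a sphere with a circular opening, where all three regimes occur together, and states what we leave open.

\section{Explicit reconstruction procedure}\label{S:procedure}

\subsection{Free space and boundary value problems}

Put $A=\sqrt{-\Delta}$, so that $u(t)=\cos(tA)f$. For $s>0$ the convolution kernel of $e^{isA}$ is the boundary value at $p=-is$ of the Poisson kernel $c_d\,p\,(p^2+|y|^2)^{-(d+1)/2}$, $\re p>0$. In particular:
\begin{itemize}
\item for odd $d$, the kernel of $\cos(sA)$ is supported in $\{|y|=s\}$ (Huygens' principle);
\item for even $d$, the kernel of $\sin(sA)$ is supported in $\{|y|\ge s\}$.
\end{itemize}

We also solve the wave equation in $\Omega$ or in $\R^d\setminus\overline\Omega$, on a finite time interval, with zero Cauchy data and Dirichlet data $h$. The following facts are standard \cite{LLT}. If $h\in L^2$, the solution is continuous in $t$ with values in $L^2$. If $h\in H^1$ and $h$ vanishes at the initial time, it is continuous with values in $H^1$. Both solution maps are bounded. If $h$ is smooth and vanishes near the initial time, the solution is smooth, and each of its $C^k$ norms is bounded by some $C^N$ norm of $h$. For such $h$, the energy inequality shows that the solution vanishes at $(t_0,x)$ if $h=0$ at all boundary points $(t,z)$ with $|z-x|\le t_0-t$. The same statements hold with time reversed.

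\subsection{Reconstruction from reduced data}

Let $d\geq3$ be odd. Choose $\chi\in C^\infty(\partial\Omega)$ with $\supp\chi\subset\Gamma$, and put $F=\supp(1-\chi)\supset G$. The set $F$ can be placed in any neighborhood of $G$. The procedure has three steps.

\begin{enumerate}
\item Solve the exterior problem
\[
w_{tt}=\Delta w\ \text{ in }(0,T)\times(\R^d\setminus\overline\Omega),\qquad w(0)=w_t(0)=0,\qquad w|_{\partial\Omega}=\chi g .
\]
Extend $w(T)$ to a function $W$ on $\R^d$ by a fixed linear operator that is bounded on all Sobolev spaces.
\item Compute substitute data
\begin{equation}\label{E:subst}
\tilde u(t,z)=2\,[\cos((T+t)A)W](z),\qquad 0\le t\le T,\quad z\in\partial\Omega .
\end{equation}
\item Solve backwards in time the interior problem
\[
v_{tt}=\Delta v\ \text{ in }(0,T)\times\Omega,\qquad v(T)=v_t(T)=0,\qquad v|_{\partial\Omega}=\chi g+(1-\chi)\tilde u .
\]
The image is $v(0,\cdot)$.
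\end{enumerate}

Formula (\ref{E:subst}) uses $W$ only near the sphere of radius $T+t>D$ about $z$. This sphere lies outside $\overline\Omega$, so the choice of the extension does not matter. In 3D, (\ref{E:subst}) is twice the derivative at $s=T+t$ of $s$ times the mean of $w(T)$ over the sphere of radius $s$ about $z$.

The function $W$ vanishes at distance greater than $T$ from $\Omega$, so $\tilde u=0$ for $t>D$. The same is true of $g$, by Huygens' principle. Hence the Dirichlet data in step 3 are smooth and vanish near $t=T$.

\subsection{Exactness of the procedure}

For $z\in\partial\Omega$ define
\[
R(z)=\max_{z'\in F}\big(|z-z'|-\dist(z',K)\big).
\]

\begin{lemma}\label{L:late}
If $z\in\partial\Omega$, $0\le t\le T$ and $t>R(z)$, then $\tilde u(t,z)=u(t,z)$.
\end{lemma}

\begin{proof}
We have $2\cos((T+t)A)u(T)=u(t)+u(2T+t)$, and the last term vanishes on $\overline\Omega$ by Huygens' principle. Thus
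\begin{equation}\label{E:diff}
u(t,z)-\tilde u(t,z)=2\,[\cos((T+t)A)(u(T)-W)](z).
\end{equation}
Outside $\overline\Omega$, the difference $u-w$ solves the exterior problem with Dirichlet data $(1-\chi)u$. These data vanish at $(s,z')$ unless $z'\in F$ and $s\ge\dist(z',K)$. Therefore $u(T)-W$ is supported in $\overline\Omega\cup\Sigma$, where
\[
\Sigma=\{y\;:\;|y-z'|+\dist(z',K)\le T\text{ for some }z'\in F\}.
\]
For $y\in\Sigma$ the triangle inequality gives $|y-z|\le T+R(z)<T+t$. For $y\in\overline\Omega$ we have $|y-z|\le D<T+t$. So the support of $u(T)-W$ lies in the open ball $B(z,T+t)$, and (\ref{E:diff}) vanishes.
\end{proof}

Let $Z(G,K)$ be the open set of points $x\in\Omega$ satisfying (\ref{E:twopoint}). Define $Z(F,K)$ in the same way, with $F$ in place of $G$.

\begin{theorem}\label{T:exact}
Let $d\ge3$ be odd, and let $f\in C_0^\infty(\Omega)$ be supported in $K$. Then
\[
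v(0,x)=f(x)\qquad\text{for all }x\in Z(F,K).
\]
Every point of $Z(G,K)$ is exactly recoverable, and for each compact $U\subset Z(G,K)$ there is a constant $C$, independent of $f$, with
\[
\|f\|_{L^2(U)}\le C\|g\|_{H^1}.
\]
\end{theorem}

\begin{proof}
By Huygens' principle $u$ vanishes in $\Omega$ for $t>D$. So $u-v$ solves the interior problem with zero Cauchy data at $t=T$ and Dirichlet data $(1-\chi)(u-\tilde u)$. By Lemma~\ref{L:late}, these data vanish at $(t,z)$ unless $z\in F$ and $t\le R(z)$. The condition $x\in Z(F,K)$ says that $|x-z|>R(z)$ for all $z\in F$. Hence the data vanish in the cone $\{|z-x|\le t\}$, and $u(0,x)=v(0,x)$.

Given $U$, choose $F$ so close to $G$ that $U\subset Z(F,K)$. Step 1 gives $\|W\|_{H^1}\le C\|g\|_{H^1}$. The trace theorem then gives $\|\tilde u\|_{L^2((0,T)\times\partial\Omega)}\le C\|W\|_{H^1}$. Step 3 yields $\|v(0)\|_{L^2(\Omega)}\le C\|g\|_{H^1}$. The same argument in smooth norms gives (\ref{E:rec}).
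\end{proof}

\begin{remark}
For every $K$, the set $Z(G,K)$ contains all $x\in\Omega$ with $\dist(x,G)>\diam G$. If $\dist(K,G)>\frac12\diam G$, it contains $K$, and the procedure solves Problem 1; this condition is of the kind used in \cite{DK}. Finally, let $\Omega$ be convex. For $K=\{x\}$, condition (\ref{E:twopoint}) says that $x$ lies on no segment with both ends in $G$, which is the visibility condition. So every visible point has a neighborhood such that all sources supported there are reconstructed exactly in that neighborhood.
\end{remark}

\begin{remark}\label{R:even}
In even dimensions a variant of the procedure returns $Af$ exactly on $Z(F,K)$. Put $u^\sharp(t)=\sin(tA)f$. This wave vanishes on $\overline\Omega$ for $t>D$, and $u^\sharp_t(0)=Af$. Its trace on $\Gamma$ is the Hilbert transform in $t$ of the trace of $u$, and the latter is obtained for all $t$ from $g$ by Abel inversion \cite{DK}. Keep step 1, replace $\cos$ by $\sin$ in (\ref{E:subst}), and replace $g$ by the trace of $u^\sharp$ in step 3. Since $2\sin((T+t)A)u(T)=u^\sharp(t)+u^\sharp(2T+t)$, and the kernel of $\sin(sA)$ vanishes for $|y|<s$, the proofs above apply and give $v_t(0,x)=Af(x)$.
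\end{remark}

\section{Waves that pass by the edge of the measurement surface}\label{S:fail}

From now on $d\ge2$ is arbitrary, $\Omega$ is convex, and $\Gamma$ has $C^2$ boundary in $\partial\Omega$ and lies on one side of it. A line through a point of $\Omega$ meets $\partial\Omega$ at exactly two points, both transversally. We write $x=(x_1,x_\perp)$, and $\zeta\cdot\zeta$ denotes the bilinear square of $\zeta\in\mathbb{C}^d$.

We will send a wave packet along an invisible line, with the detectors on one side of the line. The amplitude of the packet decreases toward that side, but its logarithm is \emph{convex} in that direction. Such a profile behaves like a sum of evanescent waves with positive weights. These waves are in phase at $t=0$ and out of phase when they reach the detectors. As a result, the source on the line is exponentially larger than the data. We now carry this out.

\begin{lemma}\label{L:geom}
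Let $x_0\in\Omega\cap\partial V$. There are Cartesian coordinates with origin $x_0$, and $M,l,r_0>0$, such that
\[
x\in\overline\Gamma,\ |x_\perp|\le r_0\quad\Longrightarrow\quad |x_1|\ge l\ \text{ and }\ x_d\ge-M|x_\perp|^2 .
\]
\end{lemma}

\begin{proof}
Since $V$ is open, some line through $x_0$ misses $\Gamma$. Take it as the $x_1$-axis, and let $z_\pm=\pm l_\pm e_1$, $l_\pm>0$, be its points on $\partial\Omega$. For small $r_0$, the part of $\partial\Omega$ with $|x_\perp|\le r_0$ consists of two graphs over $x_\perp$, on which $|x_1|\ge l>0$.

If $z_\pm\notin\overline\Gamma$, we may assume that the corresponding graph misses $\overline\Gamma$. Otherwise $\overline\Gamma$ is given on it by $\rho_\pm(x_\perp)\ge0$, where $\rho_\pm\in C^2$, $\rho_\pm(0)=0$, and $n_\pm=\nabla\rho_\pm(0)$ is a unit vector. In that case $n_\pm\cdot x_\perp\ge-M|x_\perp|^2$ on this part of $\overline\Gamma$.

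Suppose that both points lie in $\overline\Gamma$ and $n_+\ne n_-$. For small $s>0$, the line through the origin with direction $e_1+s(n_--n_+)$ meets the graphs at points where
\[
\rho_\pm=-sl_\pm(1-n_+\cdot n_-)+O(s^2)<0 .
\]
So this line misses $\overline\Gamma$, and so do all nearby lines. This contradicts $x_0\in\overline V$. Hence a single unit vector serves for both graphs, and we take it as $e_d$.
\end{proof}

Next we propagate the Gaussian $P_\lambda(y)=e^{i\lambda y_1-\lambda|y|^2/2}$, $\lambda\ge1$. Put $q(\eta)=|e_1+\eta|-1-\eta_1$. This function extends holomorphically to $|\zeta|<2/5$, where
\begin{equation}\label{E:q}
q(\zeta)=\tfrac12(1-\zeta_1)\,\zeta_\perp\cdot\zeta_\perp+O(|\zeta|^4).
\end{equation}
By the Fourier inversion formula,
\begin{equation}\label{E:packet}
e^{-itA}P_\lambda(x)=\Big(\frac{\lambda}{2\pi}\Big)^{d/2}e^{i\lambda(x_1-t)}I(t,x-te_1),\qquad
I(t,Y)=\int_{\R^d}\alpha(\eta)\,e^{\lambda(i\eta\cdot Y-\eta\cdot\eta/2-itq(\eta))}d\eta ,
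\end{equation}
with $\alpha=1$. Derivatives in $(t,x)$ have the same form, with an extra power of $\lambda$ and with $\alpha$ a polynomial in $\eta$ and $|e_1+\eta|$. We allow any such $\alpha$.

\begin{lemma}\label{L:packet}
Fix $R_0>0$. There are $\kappa,c_0>0$ such that, for $|t|\le T$ and $|Y|\le R_0$,
\[
I(t,Y)=\int_{|\eta|\le1/4}\alpha(\zeta)e^{\lambda\Theta(t,Y,\eta)}d\eta+O(e^{-\lambda/64}),
\]
where $\zeta=\eta+i\kappa Y$ and $\Theta=i\zeta\cdot Y-\zeta\cdot\zeta/2-itq(\zeta)$. Moreover, $\re\Theta\le-c_0(|Y|^2+|\eta|^2)$ for real $Y,\eta$ in this range.
\end{lemma}

\begin{proof}
The region $|\eta|\ge1/4$ contributes $O(e^{-\lambda/64})$. We shift the remaining ball by $is\kappa Y$, $0\le s\le1$, with $\kappa R_0\le1/10$. Since $q$ is real at real points and $\nabla q(0)=0$,
\[
|\im q(\eta+is\kappa Y)|\le Cs\kappa|Y|\,(|\eta|+s\kappa|Y|).
\]
For small $\kappa$, the real part of the exponent is therefore at most $-\lambda(s\kappa|Y|^2/2+|\eta|^2/4)$. On the lateral boundary $|\eta|=1/4$ this is at most $-\lambda/64$. Stokes' theorem finishes the proof.
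\end{proof}

\begin{prop}\label{P:family}
Let $x_0\in\Omega\cap\partial V$, and let $O\subset\Omega$ be an open neighborhood of $x_0$. There are $\delta,\gamma>0$, numbers $S_1>S_0>0$, and functions $f_\lambda\in C_0^\infty(\R^d)$ with $\supp f_\lambda+B(0,\delta)\subset O$, such that for large $\lambda$:
\begin{enumerate}
\item[(a)] $|f_\lambda(y)|\ge c\lambda^{-d/2}e^{\lambda S_0}$ for $|y-x_0|\le1/\lambda$;
\item[(b)] each derivative of $\cos(tA)f_\lambda(x)$ is $O(e^{\lambda(S_0-\gamma)})$, uniformly for $|t|\le T$ and $\dist(x,\Gamma)\le\delta$;
\item[(c)] $\|f_\lambda\|_{H^s}\le C_se^{\lambda S_1}$ for each $s$.
\end{enumerate}
\end{prop}

\begin{proof}
Use the coordinates of Lemma~\ref{L:geom}. Put $a=1/(8M)$ and
\[
\psi(b)=-ab_d+b_d^2-\tfrac12|b|^2,\qquad H=\psi''=\mathrm{diag}(-1,\dots,-1,1).
\]
Choose $r>0$ with $4r\le\min(r_0,a,l,1)$ and $B(0,4r)\subset O$. Throughout the proof $X=x-te_1$.

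Let $x\in\overline\Gamma$ and $|X|\le2r$. Then $X_d\ge-M|X|^2$, and hence $-X_d\le-|X_d|+2M|X|^2$. It follows that
\begin{equation}\label{E:onGamma}
\psi(X)\le-\tfrac a2|X_d|-\tfrac14|X|^2,\qquad |t|\ge|x_1|-|X_1|\ge l/2 .
\end{equation}

Let $\sigma>0$ be small. Constants in the exponents do not depend on $\sigma$ until we fix it. Define
\[
F_\lambda(y)=e^{i\lambda y_1}\int_{|b|\le r}e^{\lambda\sigma\psi(b)-\lambda|y-b|^2/2}\,db .
\]
The integrand is positive. At $y=0$ its exponent is maximal at the interior point $b=-\sigma ae_d/(1-\sigma)$, where it equals $\lambda S_0$ with
\[
S_0=\frac{\sigma^2a^2}{2(1-\sigma)} .
\]
Integrating over a ball of radius $\lambda^{-1/2}$ about this point gives (a) for $F_\lambda$.

By (\ref{E:packet}), up to a power of $\lambda$ and a bounded factor, each derivative of $e^{-itA}F_\lambda(x)$ has the form
\[
J(t,X)=\int_{|b|\le r}e^{\lambda\sigma\psi(b)}I(t,X-b)\,db .
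\]
We apply Lemma~\ref{L:packet}, with $R_0$ large enough to cover all $x$ within distance $1$ of $\Omega$. For small $\sigma$ it gives
\begin{equation}\label{E:crude}
|J|\le C\big(e^{\lambda m(X)}+e^{-\lambda/100}\big),\qquad m(X)=\max_{|b|\le r}\big(\sigma\psi(b)-c_0|X-b|^2\big).
\end{equation}

For $|X|\le3r/4$ we need a sharper bound. Use the variables $w=(Y,\eta)$, $Y=X-b$, and the phase
\[
\Psi(w)=\sigma\psi(X-Y)+\Theta(t,Y,\eta).
\]
The function $\Theta$ is holomorphic near $w=0$ and vanishes there to second order. By Lemma~\ref{L:packet}, $\re\Theta''(0)\le-2c_0$ as a quadratic form on real vectors. In particular $\Theta''(0)$ is invertible. Choose $r_1<r/4$ so that $\re\Theta''\le-c_0$ in the complex ball $|w|\le2r_1$, for all $|t|\le T$.

For small $\sigma$, the implicit function theorem gives a critical point $w_*=O(\sigma)$ of $\Psi$, smooth in $(t,X)$. Let $S(t,X)=\Psi(w_*)$. On the real region $|w|\ge r_1$ we have $\re\Psi\le-c_0r_1^2+C\sigma$. We translate the remaining real ball $|w|\le r_1$ by $w_*$. The same bound holds on the lateral boundary of this deformation. On the translated ball, Taylor's formula at $w_*$ gives $\re\Psi\le\re S$. Consequently
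\begin{equation}\label{E:fine}
|J|\le C\big(e^{\lambda\re S(t,X)}+e^{-c_1\lambda}\big),\qquad |X|\le3r/4,
\end{equation}
with $c_1>0$ independent of $\sigma$.

We compute $S$ in the complex coordinates $(b,\zeta)$, in which
\[
\Psi=\sigma\psi(b)+i\zeta\cdot(X-b)-\zeta\cdot\zeta/2-itq(\zeta).
\]
The critical point satisfies
\[
\zeta=-i\sigma\nabla\psi(b),\qquad b=X+i\zeta-t\nabla q(\zeta).
\]
Put $p=\nabla\psi(X)=(-X_1,\dots,-X_{d-1},X_d-a)$. At $t=0$ the equations are linear, and
\[
S(0,X)=\sigma\psi(X)+\tfrac12\sigma^2\,p\cdot(1-\sigma H)^{-1}p\le S_0+\sigma\psi(X)+C\sigma^2(|X_d|+|X|^2).
\]
For general $t$ we have $(1-\sigma H)\zeta=-i\sigma p+i\sigma tH\nabla q(\zeta)$. By (\ref{E:q}), $\nabla q(\zeta)=-i\sigma p_\perp+O(\sigma^2)$, where $p_\perp=(0,p_2,\dots,p_d)$. Hence
\[
\im\zeta=-\sigma p+O(\sigma^2),\qquad \re\zeta=\sigma^2tHp_\perp+O(\sigma^3).
\]
At fixed $X$ we have $\partial_tS=-iq(\zeta)$. We use (\ref{E:q}) together with $\zeta_1=O(\sigma|X|+\sigma^2)$ and $p_\perp\cdot Hp_\perp=a^2+O(|X|)$ to get
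\[
\partial_t\re S=\im q(\zeta)=-\sigma^3a^2t+O(\sigma^3|X|+\sigma^4).
\]
Therefore
\begin{equation}\label{E:gain}
\re S(t,X)-S_0\le\sigma\psi(X)-\tfrac12\sigma^3a^2t^2+C\big(\sigma^2|X_d|+\sigma^2|X|^2+\sigma^3|X|+\sigma^4\big).
\end{equation}

Now let $x\in\overline\Gamma$ and $|t|\le T$. There are three cases.
\begin{itemize}
\item If $|X|\le r/2$, we combine (\ref{E:onGamma}) and (\ref{E:gain}), using $C\sigma^3|X|\le\sigma|X|^2/8+C'\sigma^5$. For small $\sigma$ this gives $\re S\le S_0-\sigma^3a^2l^2/16$.
\item If $r/2\le|X|\le2r$, then $m(X)\le\sigma\psi(X)+C\sigma^2\le-\sigma r^2/16+C\sigma^2$.
\item If $|X|\ge2r$, then $m(X)\le C\sigma-c_0r^2$.
\end{itemize}
We fix $\sigma$ small. Then there is $\gamma>0$ such that, in each case, the relevant bound (\ref{E:crude}) or (\ref{E:fine}) gives $J=O(e^{\lambda(S_0-3\gamma)})$. The functions $m$ and $S$ are Lipschitz in $X$. So $J=O(e^{\lambda(S_0-2\gamma)})$ for $\dist(x,\Gamma)\le\delta$, with some $\delta\in(0,r/4)$. Powers of $\lambda$ are absorbed by replacing $2\gamma$ with $\gamma$. Since $2\cos(tA)=e^{-itA}+e^{itA}$, this proves (b) for $F_\lambda$.

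Finally, let $f_\lambda=\beta F_\lambda$, where $\beta\in C_0^\infty(B(0,3r))$ equals $1$ on $B(0,2r)$. For our small $\sigma$, every Sobolev norm of $(1-\beta)F_\lambda$ is $O(e^{-\lambda r^2/4})$. So (a) and (b) persist, after decreasing $\gamma$ if necessary. Property (c) holds with $S_1=1+S_0+\sigma\max_{|b|\le r}\psi$.
\end{proof}

\begin{theorem}\label{T:fail}
Let $x_0\in\Omega\cap\partial V$, and suppose that $K$ contains an open neighborhood $O$ of $x_0$. There are $\delta>0$ and $\theta_*<1$ with the following properties. No point of $B(x_0,\delta)$ is exactly recoverable. Moreover, for any ball $B\subset B(x_0,\delta)$, any $N$ and $s$, and any $\theta\in(\theta_*,1]$, there is no constant $C$ such that
\begin{equation}\label{E:noest}
\|f\|_{L^2(B)}\le C\|g\|_{C^N}^{\theta}\|f\|_{H^s}^{1-\theta}\qquad\text{for all }f\in C_0^\infty(O).
\end{equation}
\end{theorem}

\begin{proof}
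An estimate for real sources would imply the same estimate for complex ones. Let $y\in B(x_0,\delta)$, and translate $f_\lambda$ from Proposition~\ref{P:family} by $y-x_0$. By (b), its data are $O(e^{\lambda(S_0-\gamma)})$ in every $C^N$ norm. By (a), its modulus at $y$ is at least $c\lambda^{-d/2}e^{\lambda S_0}$. This contradicts (\ref{E:rec}) at $y$.

If $y$ is the center of $B$, the $L^2(B)$ norm of the translate is at least $c\lambda^{-d}e^{\lambda S_0}$. So (\ref{E:noest}) forces $S_0\le\theta(S_0-\gamma)+(1-\theta)S_1$, that is,
\[
\theta\le\theta_*:=\frac{S_1-S_0}{S_1-S_0+\gamma}<1 .\qedhere
\]
\end{proof}

The ball $B(x_0,\delta)$ contains a nonempty open set of visible points. The proof works for any finite $T$.

\section{H\"older stability in the visible region}\label{S:holder}

In this section we assume in addition that $\partial\Omega$ is real analytic. We treat high and low frequencies separately, by means of the transform
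\[
\T f(x,\xi)=\int e^{i(x-y)\cdot\xi-|\xi||x-y|^2/2}\Big(1+\frac{i(x-y)\cdot\xi}{2|\xi|}\Big)f(y)\,dy .
\]
For $|\xi|\ge1$ we have $|\T f|\le C\|f\|_{L^2}$. We use the following known facts about $\T$ and the analytic wave front set $\WF_a$.

\begin{enumerate}
\item[(i)] For $f\in C_0^\infty$ one has $f(x)=(2\pi)^{-d}\int\T f(x,\xi)\,d\xi$. If $f\in L^2$ and $(x_0,\xi_0)\notin\WF_a(f)$, then $\T f$ decays exponentially in $|\xi|$, uniformly in a conic neighborhood of $(x_0,\xi_0)$. See \cite[Section 9.6]{Ho} and \cite{Sj82}.
\item[(ii)] If $W$ has compact support and $(x,\xi)\in\WF_a(e^{itA}W)$, then $(x+t\xi/|\xi|,\xi)\in\WF_a(W)$. This follows from the formula for the kernel in Section~\ref{S:procedure} and the calculus of \cite[Section 8.5]{Ho}.
\item[(iii)] For a solution of the wave equation, $\WF_a$ lies in the characteristic set and is invariant along bicharacteristics. Its restriction to $t=T$ can be singular only at projections of points of this set \cite[Sections 8.5, 8.6]{Ho}.
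\item[(iv)] Suppose that a ray reflects transversally at an analytic boundary, and that the Dirichlet data of the solution vanish near the reflection point. Then the outgoing bicharacteristic lies in $\WF_a$ if and only if the incoming one does \cite{Sj80}.
\end{enumerate}

\begin{lemma}\label{L:high}
Each $x_0\in V$ has a neighborhood $B'\subset\Omega$ such that, for some $c,C>0$,
\[
|\T f(x,\xi)|\le C\|g\|_{L^2}+Ce^{-c|\xi|}\|f\|_{H^1},\qquad x\in B',\quad|\xi|\ge1,\quad f\in H_0^1(\Omega).
\]
\end{lemma}

\begin{proof}
Outside $\overline\Omega$, for $t>0$, write $u=w_\Gamma+w_G$. Here $w_\Gamma$ and $w_G$ solve the exterior problem with Dirichlet data $1_\Gamma u$ and $1_Gu$, and both are extended by zero to $t<0$. Let $W$ be $w_\Gamma(T)$, extended by zero to $\Omega$. Then $\|W\|_{L^2}\le C\|g\|_{L^2}$.

Fix a unit vector $\omega$. Choose $s\in\{1,-1\}$ so that the ray $x_0+ts\omega$, $t>0$, leaves $\Omega$ at a point $z_0\in\Gamma$. Define a bounded operator $\mathcal N:H_0^1(\Omega)\to L^2(\R^d)$ by
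\[
\mathcal Nf=f-2e^{isTA}W=2e^{isTA}\big(u(T)-W\big)-e^{2isTA}f .
\]
We claim that $(x_0,\omega)\notin\WF_a(\mathcal Nf)$ for every $f$.

The points $y_0=x_0+sT\omega$ and $x_0+2sT\omega$ lie outside $\overline\Omega$. By (ii), it suffices to show that $(y_0,\omega)\notin\WF_a(w_G(T))$. Two bicharacteristics project to this covector at time $T$, and we follow them backwards in time. The first moves away from $\Omega$ along the line, and never meets $\overline\Omega$. The second meets $\partial\Omega$ transversally at $z_0$, at a positive time, and the Dirichlet data of $w_G$ vanish nearby. After reflection it stays on the outer side of the tangent plane at $z_0$, so by convexity it does not meet $\overline\Omega$ again. Both thus reach $t<0$, where $w_G=0$. The claim follows from (iii) and (iv).

For $j\in\mathbb N$, let $E_j$ be the set of $f\in H_0^1(\Omega)$ such that $|\T\mathcal Nf(x,\xi)|\le je^{-|\xi|/j}$ whenever $|\xi|\ge1$, $|x-x_0|<1/j$ and $\big|\xi/|\xi|-\omega\big|<1/j$. These sets are closed, convex and symmetric. By (i) and the claim, they cover $H_0^1(\Omega)$. By Baire's theorem one of them contains a ball about $0$. Since $|\T(f-\mathcal Nf)|\le C\|W\|_{L^2}$, the desired estimate holds in a conic neighborhood of $(x_0,\omega)$. Finitely many such neighborhoods cover all directions.
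\end{proof}

The low frequencies are controlled by the moments $Q_k(x)=\int|x-y|^{2k}f(y)\,dy$.

\begin{lemma}\label{L:low}
Let $\Gamma\ne\emptyset$. There are $C_0$ and $\theta_0>0$ such that, if $f\in C_0^\infty(\Omega)$, $\|f\|_{H^1}\le1$ and $\|g\|_{L^2}\le\varepsilon\le1$, then
\[
|Q_k(x)|\le C_0^{k+1}\varepsilon^{\theta_0},\qquad x\in\overline\Omega,\quad k\ge0 .
\]
\end{lemma}

\begin{proof}
Let $j_\lambda(y)$ be the mean of $e^{i\lambda y\cdot\omega}$ over $\omega\in\mathbb S^{d-1}$. Put
\[
U(\lambda,x)=(j_\lambda*f)(x)=\sum_{k\ge0}(-1)^ka_k\lambda^{2k}Q_k(x),\qquad a_k^{-1}=4^kk!\prod_{i=0}^{k-1}\Big(i+\frac d2\Big).
\]
This function is entire in $(\lambda,x)$ and satisfies $\Delta U=-\lambda^2U$. For $x$ in a bounded complex set it is bounded by $Ce^{C|\lambda|}$.

For $z\in\Gamma$ we may replace $j_\lambda$ by its restriction to $|y|<T$. The Fourier transform of this radial function is $\int_{-T}^Tk_\lambda(t)\cos(t|\xi|)\,dt$, where $k_\lambda(t)$ is its integral over the plane $y_1=t$. Hence
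\[
U(\lambda,z)=2\int_0^Tk_\lambda(t)g(t,z)\,dt,\qquad \|U(\lambda,\cdot)\|_{L^2(\Gamma)}\le Ce^{T|\lambda|}\varepsilon .
\]
The surface $\partial\Omega$ is compact, connected and analytic. So a function $h$ that is holomorphic and bounded by $M_0$ in a fixed complex neighborhood of it satisfies
\[
\sup_{\partial\Omega}|h|\le C\|h\|_{L^2(\Gamma)}^{\theta_1}M_0^{1-\theta_1}
\]
for some $\theta_1>0$; this is the estimate of \cite{Ve}, applied along a finite chain of charts. Therefore $|U|\le Ce^{C|\lambda|}\varepsilon^{\theta_1}$ on $\partial\Omega$. For imaginary $\lambda$ the function $|U|^2$ is subharmonic in $x$, so the same bound then holds in $\overline\Omega$.

Fix $x\in\overline\Omega$ and $\rho>0$. Apply the two-constants theorem in the disk $|\lambda|<2\rho$, slit along $[-i\rho,i\rho]$. On $|\lambda|\le\rho$ the harmonic measure of the slit has a positive lower bound, independent of $\rho$ by scaling. We obtain
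\[
|U(\lambda,x)|\le Ce^{C\rho}\varepsilon^{\theta_0},\qquad|\lambda|\le\rho .
\]
Cauchy's inequality with $\rho=k+1$ and the bound $a_k^{-1}\le C^{k+1}(k+1)^{2k}$ complete the proof.
\end{proof}

\begin{theorem}\label{T:holder}
Let $\Omega$ be convex with real analytic boundary, and let $x_0\in\Omega$. Then $x_0$ is visible if and only if there are a ball $B\subset\Omega$ centered at $x_0$, and constants $C$ and $\theta\in(0,1]$, such that
\begin{equation}\label{E:holder}
\|f\|_{L^2(B)}\le C\|g\|_{L^2}^{\theta}\|f\|_{H^1}^{1-\theta}\qquad\text{for all }f\in C_0^\infty(\Omega).
\end{equation}
\end{theorem}

\begin{proof}
Let $x_0\in V$. We may assume that $\|f\|_{H^1}=1$ and $\|g\|_{L^2}\le\varepsilon$, with $\varepsilon>0$ small. Take $\varphi\in C_0^\infty(B')$, with $B'$ from Lemma~\ref{L:high}. By (i),
\[
\int f\varphi\,dx=(2\pi)^{-d}\iint\T f(x,\xi)\varphi(x)\,dx\,d\xi .
\]
We split the integral at $|\xi|=\mu$ and $|\xi|=L$, where $1\le\mu\le L$.

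The integral of $\T f(x,\xi)$ over $|\xi|\le\mu$ is the convolution of $f$ with a rotation invariant entire function $\sum c_k|y|^{2k}$. On the complex ball of radius $\sqrt{2C_0}$ this function is bounded by $Ce^{C_1\mu}$. So $|c_k|\le Ce^{C_1\mu}(2C_0)^{-k}$. By Lemma~\ref{L:low}, this part is at most $Ce^{C_1\mu}\varepsilon^{\theta_0}$ on $\Omega$.

For $\mu\le|\xi|\le L$ we use Lemma~\ref{L:high}. For $|\xi|\ge L$ we integrate by parts $m=2d+2$ times in $x$. Each step gains a factor $|\xi|^{-1/2}$, so
\[
\Big|\int\T f(x,\xi)\varphi(x)\,dx\Big|\le C|\xi|^{-d-1}\|\varphi\|_{C^m}.
\]
Altogether,
\[
\Big|\int f\varphi\,dx\Big|\le C\big(e^{C_1\mu}\varepsilon^{\theta_0}+L^d\varepsilon+e^{-c\mu/2}+L^{-1}\big)\|\varphi\|_{C^m}.
\]
Choose $\mu=\theta_0\log(1/\varepsilon)/(2C_1)$ and $L=\varepsilon^{-1/(d+1)}$. Then the sum in parentheses is at most $C\varepsilon^{\theta_2}$ for some $\theta_2>0$.

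Let $\beta\in C_0^\infty(B')$ equal $1$ on a ball $B$ about $x_0$. We have shown that $\|\beta f\|_{H^{-s}}\le C\varepsilon^{\theta_2}$ for $s>m+d/2$. Interpolation with $\|\beta f\|_{H^1}\le C$ gives (\ref{E:holder}).

The converse is a local form of the instability in \cite{Ng}. Let $x_0\notin V$, and let $B$ be any ball about $x_0$. Some chord through $x_0$ has both ends in $G$. Move the ends slightly into the interior of $G$. We obtain a line that meets $B$ and misses $\overline\Gamma$. Take it as the $x_1$-axis, with the origin in $B$.

Let $f=\beta P_\lambda$, where now $\beta\in C_0^\infty(B)$ equals $1$ near $0$. Then $\|f\|_{L^2(B)}\ge c\lambda^{-d/4}$ and $\|f\|_{H^1}\le C\lambda$. By (\ref{E:packet}) and Lemma~\ref{L:packet}, the data of $P_\lambda$ are $O(e^{-c\lambda})$. The function $(1-\beta)P_\lambda$ is exponentially small in every Sobolev norm. So $\|g\|_{L^2}=O(e^{-c\lambda})$, and (\ref{E:holder}) fails for every $\theta>0$.
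\end{proof}

\section{The reduced spherical geometry in 3D}

Let $\Omega$ be the unit ball in $\R^3$, and let $K=\overline\Omega$. Let the gap be the closed cap of angular radius $\phi<\pi/3$ about the south pole. The visible region is $V=\{x\in\Omega:x_3>-\cos\phi\}$.

Suppose that $z\in G$ lies at angle $\phi'\le\phi$ from the south pole. Its distance to the north pole is $2\cos(\phi'/2)$, while its distance to any point of $G$ is at most $2\sin((\phi+\phi')/2)$. The first number is larger, because $\phi+2\phi'<\pi$. So $Z(G,K)$ contains all points of $\Omega$ near the north pole. It contains the center when $\phi<\pi/6$, and it exhausts $\Omega$ as $\phi\to0$. Thus one acquisition scheme exhibits three different regimes.
\begin{enumerate}
\item In $Z(G,K)$, the procedure of Section~\ref{S:procedure} is exact and Lipschitz stable for every source.
\item In a layer just above the disk $\Omega\cap\{x_3=-\cos\phi\}$, all points are visible and the reconstruction is H\"older stable. However, no point of the layer admits an inversion formula, and the H\"older exponent is strictly less than $1$.
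\item On and below that disk, there is no local H\"older estimate.
\end{enumerate}
Statements (2) and (3) hold for spherical caps of every size in every dimension $d\ge2$. They cover the hemispherical and semicircular geometries, of the kind considered in \cite{EHK}, once the source is allowed to extend below the visible region.

We have not determined the set of exactly recoverable points completely. For odd $d$ and $K=\overline\Omega$, our results place it between $Z(G,K)$ and $V$ minus a neighborhood of $\Omega\cap\partial V$. We do not know whether it is empty for a hemisphere. In even dimensions, Remark~\ref{R:even} recovers $Af$ exactly, but we do not know whether $f$ itself can be exactly recoverable at some points when $K=\overline\Omega$.

\end{document}
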